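# Fluctuating Bond Aggregation off Lattice: a Proof of the Sol and Gel Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jullien and Hasmy found numerically that deformable clusters of limited functionality undergo a true sol-gel transition. Both regimes are proved here for a three-dimensional off-lattice version of their model, made of flexible phantom units of any functionality $f\ge3$. For every nonzero flexibility there is a positive concentration below which no gel appears, however long one waits. The final aggregates in a box of side $L$ then contain $O(\ln^2L)$ units. At high concentration $c$, the gel time is of order $1/c$ independently of $L$, provided that only aggregates of bounded size move rigidly. Both results hold in the limit of infinite flexibility.

---

Depending on its concentration, a solution of molecules carrying $f>2$ reactive groups either sets into a gel or ends as small molecules rich in rings. Each of the available theories captures a part of this behavior. The Flory-Stockmayer theory [1] and coagulation equations with a limited number of bonds [2] give a gel point, but they contain no space. Ring corrections [3] predict a *critical dilution*, but only approximately. Constrained-degree percolation [4] is spatial and irreversible, and has a proven transition on the square lattice, but its particles do not move. In diffusion-limited cluster-cluster aggregation [5] they do move, but the gel time diverges with the box size [6]. Berger, Procaccia, Schmid and Sharon [7] have proved that such rigid lattice clusters stay finite at all finite times when their mobility is a nonincreasing power of their size.

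Jullien and Hasmy [8] let the clusters deform. They observed a threshold $c_g$ below which internal bonds exhaust the reactive groups, and above which the gel time $t_g$ hardly depends on the box size. Further simulations support this picture [9]. They cannot exclude, however, that rare aggregates build a gel in larger boxes or at later times. To our knowledge, the two regimes have not been proved in any spatial model of moving, deformable aggregates.

In this letter we give such a proof, with no mean-field or kinetic approximation. The low-concentration bound holds for all times and all box sizes, and it controls the final size distribution. We keep the mobilities of [8] but change its microscopic rules. The particles are off lattice and have no excluded volume, and contacts react at a constant rate. Also, the $f$ groups of a unit sit on different beads, as in simulations of end-linked stars [10], so a unit can close a ring on itself. Our theorems concern this model, not the hard-cube model itself.

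A *unit* is a fixed connected graph of $m$ beads, of which $f\ge3$ are reactive. A reactive bead can form one new bond, and is called *free* until it does. One example is a star with $f$ two-bead arms and reactive tips, which, as in [8], produces neither double bonds nor triangles. Distances are measured in the maximum norm, and every bond has length at most 1. Two beads are *in contact* if their distance is at most 1.

The box is periodic, with integer side $L>4m$. At $t=0$, the positions $X_i$ of a reference bead of each unit form a Poisson process of density $c$. The conformations are independent and uniform among the allowed ones. Three kinds of events then occur.

1. Each bead of an aggregate of $n$ units, at rate $\mu(n)$, picks one of its three coordinates at random and redraws it uniformly in the interval allowed by its bonds. It thus moves by at most 2.
2. The whole aggregate, at rate $\nu(n)$, is translated by a random unit vector along an axis.
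3. Each pair of reactive beads carries a Poisson clock of rate $\kappa>0$. When it rings, the beads bond if they are free and in contact, whether or not they belong to the same aggregate.

We assume that, for some $\mu_0>0$ and $\alpha\le0$,
$$\mu_0n^\alpha\le\mu(n)\le1,\qquad 0\le\nu(n)\le1 .\tag{1}$$
The rules of [8], with flexibility $F$, correspond to
$$\mu(n)=\frac{F}{1+F}\,n^\alpha,\qquad \nu(n)=\frac{1}{1+F}\,n^\alpha .\tag{2}$$
As in [8], $t_g$ is the first time at which an aggregate winds around the box, so that the periodically repeated configuration contains an infinite aggregate. The process is stopped at $t_g$, and $t_g=\infty$ if no aggregate ever winds. The *final* aggregates are those present after the last reaction. Below, $C$ denotes positive constants that depend only on the unit, $\kappa$ and $\alpha$, and may change from line to line.

**Theorem 1.** *Assume (1). There is a constant $C$ such that, for $c\le c_-=\mu_0^{10}/C$ and all $L$ and $n$, the mean number of final aggregates of at least $n$ units is at most*
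$$CcL^3e^{-\sqrt n/C}.\tag{3}$$
*Moreover, $P(t_g<\infty)\le CcL^3e^{-\sqrt L/C}$. With probability tending to one as $L\to\infty$, every final aggregate has $O(\ln^2L)$ units and at most one free bead.*

**Theorem 2.** *Assume also that $\nu(n)=0$ for $n>n_0$, with any fixed $n_0\ge1$. There are positive constants $c_+,K_1,K_2$ such that, for each $c\ge c_+$,*
$$\lim_{L\to\infty}P\left(K_1/c\le t_g\le K_2/c\right)=1 .\tag{4}$$

For the rates (2), Theorem 1 covers every $F>0$ and every $\alpha\le0$. Both theorems apply at $F=\infty$, and at finite $F$ if rigid translations are cut off above an arbitrary size.

Theorem 1 does not follow from a short-time expansion. Large aggregates need a long time to close their rings, and may grow meanwhile. For odd $f$, moreover, an aggregate with an odd number of units can never saturate. We begin by bounding the closure time.

**Lemma 1.** *Let $\gamma=18-\alpha$. An isolated nonwinding aggregate of $n$ units with at least two free beads forms an internal bond after a mean time at most $An^\gamma$, whatever its graph and initial conformation. Here $A=C/\mu_0\ge1$.*

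*Proof.* Unfold the aggregate in $\mathbb R^3$, switch off the reactions and ignore the translations. Let $N=mn$, and fix two free beads $a,b$. The three coordinates evolve independently, so consider one of them, $x$. At each step a uniformly chosen bead is redrawn. The differences $y_v=x_v-x_b$, $v\ne b$, range over a symmetric convex body $\Omega$ with
$$[-\tfrac12,\tfrac12]^{N-1}\subset\Omega\subset[-N,N]^{N-1}.$$
Let $\pi$ be the uniform law on $\Omega$. Under $\pi$, the density of $y_a$ is even, log-concave [11] and supported in $[-N,N]$. Hence $\pi(|y_a|\le1)\ge1/N$.

We use Theorem 1.1 of Narayanan, Rajaraman and Srivastava [12]. It concerns the lazy walk that redraws one random coordinate uniformly in a convex body of $\mathbb R^d$ lying between centered cubes of half-sides $r$ and $R$. If the initial density relative to the uniform law is at most $M$, the walk is within total variation distance $\epsilon$ of that law after $O(d^9(R/r)^2\ln(M/\epsilon))$ steps.

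Let $P_0$ be this walk on $\Omega$. Start it from a density $1+h$, where $|h|\le1$ and $h$ has mean zero. We get $\langle h,P_0^jh\rangle\le Ce^{-j/(CN^{11})}$. Since $P_0$ is self-adjoint and positive, its spectral gap is at least $1/(CN^{11})$. Our chain $P_1$ is the average of $N$ orthogonal projections of $L^2(\pi)$, the redraw of $b$ acting along the diagonal direction. Thus $P_1$ is positive and $1-P_1\ge1-P_0$, so the same gap bound holds for $P_1$.

We must also handle starting points on the boundary of $\Omega$. Each bond $uv$ has two *slacks* $1\pm(x_v-x_u)$, giving at most $N^2$ slacks. Put $j_0=8N^3$ and $\eta=1/(16j_0)$. With probability at least $3/4$, each of the first $2j_0$ draws has relative position in $[\eta,1-\eta]$ within its interval. This event is independent of the choices of beads, and we condition on it for now.

A slack is a nonnegative affine function on the interval, so its new value is at least $\eta$ times its maximum there. Call a slack *large* at step $j$ if it is at least $\eta^j/2$. Large slacks therefore remain large. If some slack $1-(x_v-x_u)$ is not large, choose one with $x_v$ maximal. Every slack $1-(x_{v'}-x_v)$ is then large, since otherwise $x_{v'}>x_v$ would contradict maximality. So $v$ can be lowered by $\eta^j/2$, and redrawing $v$ makes the chosen slack large.

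Each step thus makes progress with probability at least $1/N$. By Markov's inequality, all slacks are large at step $j_0$ with probability at least $7/8$. Every bead is redrawn during the next $j_0$ steps with probability at least $7/8$.

Remove the conditioning. With probability at least $1/2$, the last draw of every bead up to step $2j_0$ was made in an interval of length at least $\eta^{2j_0}$. Fix the order of the beads and condition successively on the past of these last draws. This shows that the law of $x$, restricted to that event, has Lebesgue density at most $\eta^{-2j_0N}$. Since $x_b$ has moved by at most $4j_0$, the corresponding density of $y$ relative to $\pi$ is at most $e^{CN^5}$. The gap bound then gives
$$P(|y_a|\le1)\ge\frac1{2N}-\frac1{4N}=\frac1{4N}$$
after any number of steps exceeding $CN^{16}$.

At time $CN^{15}/\mu(n)$, each coordinate has made that many steps with probability at least $1/2$. So $a$ and $b$ are in contact with probability at least $(8N)^{-3}$. During the next unit of time, their clock rings and neither moves individually with probability at least $e^{-2}(1-e^{-\kappa})$. With reactions switched on, the first reaction occurs no later. Repeating the trial gives a mean time at most $CN^{18}/\mu(n)$. ∎

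Call an aggregate *open* if it has at least two free beads, and a *cap* if it has exactly one. Caps survive for a long time, and we shall count only the large ones. Set
$$p=2+2\gamma,\qquad \delta=1/(4p),\qquad s=t/A .$$
We give aggregates a *skeleton*, which is a tree of units with dated bonds, and a *weight* $w$, by the following rules.

- Initially each unit is its own skeleton, and $w=1$.
- While an aggregate of $n$ units is open, $w$ grows at rate $1/(An^\gamma)$. Otherwise $w$ is constant. Internal bonds change neither the skeleton nor the weight.
- If an open aggregate binds at time $t$ to a cap of fewer than $s^{1/p}$ units, the cap is *discarded*: the product keeps the skeleton and weight of its open parent.
- In every other merger involving an open aggregate, the new bond joins the two skeletons and the weights add.

The union of two caps is inert and needs no skeleton. By induction, all the free beads of an aggregate belong to its skeleton.

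The next lemma shows that the date of a skeleton bond is controlled by the lighter of the two partners. This way of organizing the estimate, and the superadditivity argument, are adapted from the cumulative merging of Ménard and Singh [13].

**Lemma 2.** *An aggregate of $n$ units and weight $w$, whose skeleton bonds have dates $t_e$, satisfies*
$$n\le(1+f)^2w^2,\qquad \sum_e(t_e/A)^\delta\le2fw .\tag{5}$$

*Proof.* The skeleton has at most $w$ units, and each carries at most $f$ discarded caps. At time $t$ we therefore have
$$n\le w(1+fs^{1/p}).\tag{6}$$
An open aggregate descends from a line of open aggregates going back to time zero, each of size at most $n$. Hence $w\ge s/n^\gamma$. For $s\ge1$, (6) gives $s\le(1+f)^\gamma w^{1+\gamma}s^{1/2}$, and so
$$s^{1/p}\le(1+f)w .\tag{7}$$
This also holds for $s<1$. Inserting (7) in (6) proves the first claim for open aggregates. Any other aggregate with a skeleton was created from an open parent of no greater weight, so the same argument applies at its creation time.

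A cap of weight $w$ that is not discarded satisfies $s^{1/p}\le n\le(1+f)^2w^2$. Together with (7), this shows that a skeleton bond joining weights $w_1\le w_2$ has $s^\delta\le\sqrt{(1+f)w_1}\le f\sqrt{w_1}$. The function $\phi(w)=2(w-\sqrt w)$ vanishes at 1 and increases on $[1,\infty)$. It satisfies
$$\phi(w_1+w_2)-\phi(w_1)-\phi(w_2)\ge2\sqrt{w_1}-w_1/\sqrt{w_2}\ge\sqrt{w_1}.$$
Induction over the mergers gives $\sum_e(t_e/A)^\delta\le f\phi(w)\le2fw$. ∎

*Proof of Theorem 1.* We sum over skeletons, in the spirit of the history-tree expansions of coagulation processes [14]. A *diagram* consists of $k$ labelled units at positions $X_i$, a tree on these units, distinct reactive beads at the ends of its edges, and distinct dates $t_e$. Let $E$ be the event that, at some time, the diagram is the skeleton of an aggregate of weight at least $w_0$.

Let $\mathcal N(w_0)$ be the mean number of skeletons ever carried by an aggregate of weight at least $w_0$. The multivariate Mecke formula [15], applied first to the units and then to the clocks, gives
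$$\mathcal N(w_0)=\sum_{k\ge1}\frac{c^k\kappa^{k-1}}{k!}\sum_{\text{trees, beads}}\int\prod_idX_i\prod_edt_e\;P^*(E).\tag{8}$$
Here $P^*$ is the law of the full system with the $k$ units and the $k-1$ clock rings added. We bound $P^*(E)$ in two ways. Both bounds hold whatever the surrounding aggregates do.

The first bound controls the dates. For an open aggregate in a given conformation, let $\tau$ be the time of its first internal reaction if it were isolated. Define
$$g=\big\langle e^{\tau/(2An^\gamma)}\big\rangle .$$
Lemma 1 and the Markov property give $\langle\tau^j\rangle\le j!(An^\gamma)^j$ (Khas'minskii's argument), so $1\le g\le2$. Let $\mathcal L$ be the generator of the motion, and $V$ the number of pairs of free beads of the aggregate that are in contact. The backward equation reads
$$\mathcal Lg+\kappa V(1-g)+\frac{g}{2An^\gamma}=0 .\tag{9}$$

Call an aggregate *marked* if it is open and its skeleton contains only units of the diagram. Let $a_t$ be the number of free beads on these $k$ units, and put
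$$\Lambda_t=\int_0^t\sum_{\rm marked}\frac{dt'}{An^\gamma},\qquad Z_t=e^{\Lambda_t/2}\,2^{a_t}\prod_{\rm marked}g .$$
Both are stopped at $t_g$, and the winding aggregate is not marked.

A reaction involving no marked aggregate creates none, and cannot increase $Z$. A reaction involving a marked aggregate lowers $a_t$ by at least one and creates at most one new factor $g\le2$. It therefore divides $Z$ by at least the factor $g$ of that aggregate. In particular no reaction increases $Z$, including those at the added rings. By (9), the combined drift due to motion, internal reactions and the growth of $\Lambda$ is nonpositive. Hence $Z$ is a supermartingale, and $\langle e^{\Lambda_\infty/2}\rangle\le2^{(f+1)k}$.

On $E$, the definition of the weight and (5) give
$$k+\Lambda_\infty\ge w\ge\frac{w_0}2+\frac1{4f}\sum_e(t_e/A)^\delta .$$
Markov's inequality then yields
$$P^*(E)\le C^ke^{-w_0/4}\prod_e\exp\Big[-\frac{(t_e/A)^\delta}{8f}\Big].\tag{10}$$

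The second bound controls the positions. Let the bead $b$, on unit $i$, be an end of the edge $e$. Let $S_b$ be the set of units joined to $i$ by edges dated before $t_e$, including $i$ itself. The $2(k-1)$ sets $S_b$ are distinct. Let $J_b$ count the individual moves of $b$ before $t_e$. Let $R_b$ count the translations made before $t_e$ by an aggregate whose skeleton has unit set $S_b$. Write $z_b\in\mathbb Z^3$ for the sum of these translations, so that $|z_b|\le R_b$.

These counters have rates at most 1 and never jump together. Since $e^\theta-1\le2\theta$ for $0\le\theta\le1$, their exponential supermartingale gives
$$\Big\langle\exp\sum_e\sum_{b\in e}\frac{J_b+R_b}{1+t_e}\Big\rangle\le e^{8k}.\tag{11}$$

On $E$, no unit of the diagram has been discarded by the time the diagram is completed. The total translation of $b$ up to time $t_e$ is therefore $\zeta_b=\sum z_{b''}$, summed over the ends $b''$ with $i\in S_{b''}\subseteq S_b$. If $e$ joins $b$ to a bead $b'$ on unit $i'$, define
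$$r_e=X_i+\zeta_b-X_{i'}-\zeta_{b'}\pmod L .$$
Contact at time $t_e$ implies $|r_e|\le2m+1+2J_b+2J_{b'}$. For every prescribed value of $z=(z_b)$, (11) now gives
$$P^*(E,z)\le C^k\prod_e\exp\Big[-\frac{|z_b|+|z_{b'}|+|r_e|/2}{1+t_e}\Big].\tag{12}$$

We bound $P^*(E,z)$ by the geometric mean of (10) and (12). At fixed $z$, the change of variables from $(X_i)$ to $(X_1,(r_e))$ preserves volume, because the edges form a tree. Integrating over $r_e$ and summing over $z_b,z_{b'}$ costs at most $C(1+t_e)^9$ per edge. There are $k^{k-2}\le e^kk!$ trees and at most $f^{2k}$ choices of beads. Thus
$$\mathcal N(w_0)\le cL^3e^{-w_0/8}\sum_{k\ge1}C^k(cI)^{k-1},\qquad I=\int_0^\infty(1+t)^9e^{-(t/A)^\delta/(16f)}dt\le CA^{10}.\tag{13}$$
For $c\le\mu_0^{10}/C$, with $C$ large enough, the series is bounded by a constant.

A final aggregate of at least $n$ units either has a skeleton or is the union of two caps, one of which has at least $n/2$ units. By (5), it provides a skeleton of weight at least $\sqrt{n/2}/(1+f)$. Distinct final aggregates provide distinct skeletons, so (13) proves (3).

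A winding aggregate has at least $L/m$ units, which gives the bound on $P(t_g<\infty)$. Taking $n$ to be a large multiple of $\ln^2L$ gives the bound on the sizes. Finally, if $t_g=\infty$, Lemma 1 shows that no final aggregate is open. ∎

At high concentration the mechanism is a counting one. For $f\ge3$, a region forms more bonds than a forest can hold, so it must close many rings. This forces one aggregate to own a finite fraction of the free beads somewhere in the region. That aggregate then spreads by capturing unreacted units.

*Proof of Theorem 2.* For the lower bound, stop the process at time $K_1/c\le1$. Then (13) holds with $I\le2^9K_1/c$, and its series converges if $K_1$ is small. Hence $P(t_g\le K_1/c)\to0$.

For the upper bound, set
$$K=\frac{2000}{\kappa f},\qquad\beta=10^{-7},\qquad\lambda=32\kappa f,\qquad T=\frac{K+2}{c}.$$
We work in the periodically repeated configuration, whose aggregates are all finite before $t_g$. Divide space into cubic *cells* of side $1/2$. Beads in the same cell, or in cells sharing a face, are in contact.

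Divide one horizontal layer of the box into an $\ell\times\ell$ array of *blocks* with integer sides between $D$ and $2D$. For a block $B$, let $B^+$ and $B^*$ be its neighborhoods of widths 1 and $m+3$. Fix $D$ so large that $|B^*|\le1.1|B|$ and that blocks which do not touch have disjoint sets $B^*$.

A unit is *intact in the cell $Q$* if all its beads started in $Q$ and it has neither moved nor reacted. The mean initial number of such units is $qc$, for a constant $q>0$. Let $\sigma$ be the first time at which some aggregate has at least $\beta c$ free beads in some cell $Q_0\subset B$. Select one such aggregate and cell by a fixed rule. At later times, let $G_B$ be the aggregate containing the selected one.

We attach a bounded number of counters to $B$. For all cells $Q,Q'\subset B$ sharing a face, and all blocks $B'$ sharing a face with $B$, they record:

- the reactions between two beads in $Q$;
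- the intact units of $Q$ lost by reaction;
- the free beads of $G_B$ in $Q$ lost by reaction;
- the reactions between a bead of $G_B$ in $Q'$ and an intact unit of $Q$;
- the internal reactions of aggregates that involve a bead in $B$;
- the reactions between a bead of $G_B$ in $B$ and a bead of $G_{B'}$ in $B'$.

The counters are stopped at $t_g$, or as soon as a cell of $B^+$ holds more than $fc/4$ reactive beads. A bead has contacts in at most 125 cells, so until then each free bead in $B$ reacts at rate at most $\lambda c$. The counters thus have rates at most $Cc^2$ and jumps at most 2.

Call $B$ *regular* if the following three conditions hold.

(i) The initial numbers of reactive beads in each cell of $B^+$, of intact units in each cell of $B$, and of reference beads in $B^*$ are within $c^{2/3}$ of their means.

(ii) At most $c^{2/3}$ bead displacements start in $B^*$ before $T$. A translation counts once for each such bead.

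(iii) Up to time $T$, each counter stays within $c^{2/3}$ of its compensator, that is, the time integral of its mean rate of increase.

Suppose that $t_g>T$, that $B$ is regular and that $c$ is large. By (i) and (ii), every cell of $B^+$ holds $fc/8+o(c)$ reactive beads throughout, so the counters are not stopped. All the terms $o(c)$ below are deterministic and independent of $L$.

We first show that $\sigma\le K/c$. Let $x$ be the number of free beads in a cell of $B$ at time $K/c$. At all earlier times this number was at least $x-c^{2/3}$. At most $fc/8$ reactions can occur within the cell, so (iii) gives
$$\frac{\kappa K}{2c}\,x^2\le\frac{fc}8+o(c).$$
Hence $x\le fc/80$. At least $0.9fc|B|-o(c)$ beads have therefore reacted in $B$. Since $f\ge3$, this takes at least $1.35c|B|-o(c)$ reactions.

Those reactions that joined distinct aggregates form a forest on at most $1.1c|B|+o(c)$ units. So at least $c|B|/5$ of the reactions were internal. Before $\sigma$, however, each of the at most $3fc|B|$ free beads of $B^+$ touches at most $125\beta c$ free beads of its own aggregate in $B$. If $\sigma>K/c$, the compensator of the internal reactions at time $K/c$ is then at most $375\kappa fK\beta c|B|<c|B|/10$. This contradicts (iii).

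Next we show that $G_B$ spreads through $B$. We use the following form of Gronwall's inequality, obtained by applying the usual one to $Y-\varepsilon$. If $dY\ge(h-\rho Y)\,dt+d\varepsilon$, with $\rho>0$ and $\varepsilon(t_0)=0$, then
$$Y(t)\ge e^{-\rho(t-t_0)}Y(t_0)+\int_{t_0}^te^{-\rho(t-t')}h(t')\,dt'-2\sup|\varepsilon| .\tag{14}$$
In both applications below, (ii) and (iii) give $\sup|\varepsilon|=o(c)$.

Each intact unit reacts at rate at most $f\lambda c$. By (14), each cell of $B$ keeps at least $q'c$ intact units until $T$, where $q'=\frac12qe^{-f\lambda(K+2)}$.

Let $y_Q$ be the number of free beads of $G_B$ in $Q$. Reactions remove them at mean rate at most $\lambda cy_Q$. Beads of $G_B$ in an adjacent cell $Q'$ capture intact units of $Q$ at rate at least $\kappa q'cy_{Q'}$. Each capture adds at least one to $y_Q$, and other gains only help. Put $\theta=c(t-\sigma)$. Induction with (14), along a path of $j$ steps from $Q_0$ to $Q$ inside $B$, gives
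$$y_Q(t)\ge\beta c\,e^{-\lambda\theta}\frac{(\kappa q'\theta)^j}{j!}-o(c).\tag{15}$$
For $(K+1)/c\le t\le T$ we have $1\le\theta\le K+2$. So there is a constant $\beta'>0$ such that $y_Q\ge\beta'c$ in every cell of $B$ during this interval.

If $B$ shares a face with another regular block $B'$, the last counter in the list has compensator at least $\kappa\beta'^2c>c^{2/3}$. It must then be nonzero, so $G_B=G_{B'}$ at time $T$. An infinite path of regular blocks would thus produce an infinite aggregate, contradicting $t_g>T$. It remains to show that such a path exists with high probability.

Take $j$ blocks of the box, no two of which touch. We claim that they are all irregular with probability at most $\epsilon(c)^j$, where $\epsilon(c)\to0$ as $c\to\infty$, uniformly in $j$ and $L$. At least a third of them would violate the same condition, and there are at most $2^j$ subsets. It therefore suffices to prove such a bound for each condition separately.

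Violations of (i) are independent, and each has probability $O(c^{-1/3})$ by Chebyshev's inequality.

For (ii), let $U$ be the union of the $j$ sets $B^*$, and put $\psi(x)=e^{-\mathrm{dist}(x,U)}$ in the box. Let $W_t$ be the sum of $\psi$ over all beads. Let $H_t$ be the sum of $\psi$ over the starting points of all displacements up to time $t$. Then $W_t\le W_0+e^2H_t$. The process $H$ has jumps at most $mn_0$ and mean rate of increase at most $2W_t$.

The exponential formula for the Poisson process gives $P(W_0>Ccj)\le e^{-cj}$. Outside this event, $W_t\le Ccj$ until $H$ reaches $c^{2/3}j$. The exponential supermartingale of $H/(mn_0)$, stopped at that moment or at $T$, gives
$$P(H_T\ge c^{2/3}j)\le e^{-cj}+\exp\big[Cj-c^{2/3}j/(mn_0)\big].$$
This bounds the probability that all $j$ blocks violate (ii).

For (iii), let $M$ be a counter minus its compensator. Then $\exp(\pm c^{-1/2}M_t-Cct)$ is a supermartingale, so a deviation $c^{2/3}$ of given sign has probability at most $e^{C-c^{1/6}}$. Counters of different blocks in our family never jump together. The product of their supermartingales, each stopped at its first deviation, is therefore a supermartingale, and the bounds multiply. Summing over the choices of counter and sign proves the claim.

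We finish with a Peierls argument [16]. Let $\ell'=\lfloor\ell/2\rfloor$. A self-avoiding path of $\ell'$ blocks, with diagonal steps allowed, contains at least $\ell'/9$ blocks that do not touch. The probability that some such path is entirely irregular is at most $\ell^28^{\ell'}\epsilon(c)^{\ell'/9}$. For $c$ large, this tends to zero as $L\to\infty$.

If there is no such path, planar duality shows that every $2\ell\times\ell$ or $\ell\times2\ell$ rectangle of the repeated array is crossed lengthwise by regular blocks. These crossings join into an infinite path. Hence $P(t_g>T)\to0$, which proves (4) with $K_2=K+2$. ∎

We have thus proved the two regimes reported in [8] for a three-dimensional model of moving, deformable aggregates. Any nonzero flexibility keeps a sufficiently dilute system in the sol state forever. Flexibility enters through Lemma 1, whereas the finite gel time at high concentration comes from contacts reacting in parallel.

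Several questions remain open. We have not shown that a single threshold separates the regimes, nor derived the fit $t_g\sim(c-c_g)^{-2}$ of [8]. The cutoff $n_0$ in Theorem 2 has not been removed, and the exponents in Theorem 1 are not optimized. An extension to the hard-cube model would need a new idea. There, single particles and jammed aggregates can keep several free groups without being able to react internally, so Lemma 1 fails. The closest experimental counterpart of the present model is the self-condensation of flexible star molecules, whose critical dilution is usually estimated from ring corrections to mean-field theory [3].
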